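\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{esint}
\usepackage[left=1.2in, right=1.2in, bottom=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\WA}{W\!\!A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Weak maximum principle]{A short proof of the weak maximum principle for biharmonic equations in quasiconvex Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhuge proved that the gradient of a biharmonic function satisfies a weak maximum principle in quasiconvex Lipschitz domains of dimension $d\ge 4$. We give a short proof, made of one weighted Rellich identity, an energy comparison with a dilated solution, and an iteration. It uses neither the Green's function, nor the boundedness of the Hessian in convex domains, nor any reverse H\"older inequality. It also shows that the threshold for quasiconvexity may be chosen to depend on the dimension alone.
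\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $u$ be a biharmonic function in a bounded Lipschitz domain $\Omega\subset\R^d$. The weak maximum principle, which goes back to Miranda \cite{M48} and Agmon \cite{A60}, is the estimate
\begin{equation}\label{est.MP}
\norm{\nabla u}_{L^\infty(\Omega)}\le C\norm{\nabla u}_{L^\infty(\partial\Omega)}.
\end{equation}
When the boundary is not smooth, its validity depends on the dimension and on the shape of the domain.
\begin{itemize}
\item[(i)] It is true in $C^1$ domains, and in all Lipschitz domains if $d\le 3$, but there are Lipschitz counterexamples for $d\ge4$ (Pipher and Verchota \cite{PV93}).
\item[(ii)] It is true in convex domains (Kilty and Shen \cite{KS11}).
\item[(iii)] For $d\ge4$, it is true in quasiconvex Lipschitz domains, a class containing the $C^1$ domains and the convex ones (Zhuge \cite{Z20}).
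\end{itemize}

The only proof of (iii) that we know is the one in \cite{Z20}. It starts from the theorem of Mayboroda and Maz'ya \cite{MM08} on the boundedness of $\nabla^2u$ in convex domains. Meyers' estimate and a real variable method of Shen then give a reverse H\"older inequality with exponent $p>d$. This leads to pointwise bounds for the Green's function, and finally to estimates for the two kernels of the Poisson integral. In this paper we prove (iii) without any of these steps.

\subsection{Statement of main results}
For $Q\in\partial\Omega$, write $D_r=D_r(Q)=\Omega\cap B_r(Q)$, and let $d_H$ denote the Hausdorff distance. Quasiconvex domains are due to Jia, Li and Wang \cite{JLW10}; we use the formulation of \cite{Z20}.

\begin{definition}\label{def.qc}
A bounded domain $\Omega$ is $(\delta,\sigma,R)$-quasiconvex if, whenever $Q\in\partial\Omega$ and $0<r<R$,
\begin{itemize}
\item[(i)] $D_r$ is connected and $|D_r|\ge\sigma|B_r|$;
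\item[(ii)] some convex domain $V\supset D_r$ satisfies $d_H(\partial D_r,\partial V)\le\delta r$.
\end{itemize}
\end{definition}

We say that $\Omega$ is Lipschitz, with constant $M$, if there is $r_0>0$ such that each $Q\in\partial\Omega$ can be moved to the origin by a rigid motion after which
\begin{equation}\label{eq.graph}
\Omega\cap B_{r_0}=\{(x',x_d):x_d>\psi(x')\}\cap B_{r_0},\qquad \psi(0)=0,\quad \norm{\nabla\psi}_\infty\le M.
\end{equation}
We put $L=\sqrt{1+M^2}$. As usual, the boundary of a Lipschitz domain is taken to be connected. This convention is implicit in \cite{Z20} and is necessary: in a spherical shell, (\ref{est.MP}) fails for the solution that equals $0$ and $1$ on the two spheres and has zero gradient on both.

Boundary values are understood as in \cite{Z20}. The non-tangential maximal function is
\[
(F)^*(Q)=\sup_{\Gamma(Q)}|F|,\qquad \Gamma(Q)=\{x\in\Omega:|x-Q|\le2\dist(x,\partial\Omega)\}.
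\]
Let $\WA^{1,2}(\partial\Omega)$ be the closure of $\{(\phi,\nabla\phi)|_{\partial\Omega}:\phi\in C_0^\infty(\R^d)\}$ in $L^2(\partial\Omega;\R^{1+d})$. Given $(f,g)$ in this space, the $L^2$ Dirichlet problem is
\begin{equation}\label{eq.D2}
\left\{
\begin{aligned}
&\Delta^2u=0\ \text{ in }\Omega,\qquad (\nabla u)^*\in L^2(\partial\Omega),\\
&u\to f\ \text{ and }\ \nabla u\to g\ \text{ non-tangentially, a.e.\ on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
It has a unique solution in every Lipschitz domain; see Theorem \ref{thm.D2}. We shall prove the following result, which is \cite[Theorem 1.3]{Z20}.

\begin{theorem}\label{thm.MP}
Let $d\ge4$ and let $\Omega\subset\R^d$ be a bounded Lipschitz domain with constant $M$. There is $\delta_0=\delta_0(d,M)>0$ with the following property. If $\Omega$ is $(\delta,\sigma,R)$-quasiconvex with $\delta<\delta_0$, then for all $(f,g)\in\WA^{1,2}(\partial\Omega)$ with $g$ bounded, the solution of (\ref{eq.D2}) satisfies
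\[
\norm{\nabla u}_{L^\infty(\Omega)}\le C\norm{g}_{L^\infty(\partial\Omega)},
\]
where $C$ depends only on $d$, $R$ and $\Omega$.
\end{theorem}

\begin{remark}
The proof is direct and gives $\delta_0=c(d)/L$. A few more lines (Remark \ref{rmk.dim}) remove the dependence on $M$.
\end{remark}

\subsection{Main idea of proof}
We follow a single quantity,
\[
\Phi(u,r)=\bigg(\frac1{r^d}\int_{D_r(Q)}|\nabla u|^2\bigg)^{1/2}.
\]
By the interior estimate, it is enough to bound $\Phi(u,r)$ uniformly in $Q$ and $r$. There are three steps.

First, in a smooth convex domain with the origin on its boundary, we test the equation with $|x|^{2-d-2\alpha}\big(x\cdot\nabla v-(1+\alpha)v\big)$, where $\alpha=1/d$. Every term of the resulting identity has a favorable sign, and the decay of $\nabla v$ at the origin follows from the Cauchy--Schwarz inequality. Weighted identities of this type originate with Maz'ya. They were applied to convex domains by Shen \cite{S06b} and by Mayboroda and Maz'ya \cite{MM08}, and ours could be extracted from \cite[Lemmas 3.1 and 4.1]{MM08}. The gain is that we need much less than a bounded Hessian. For small $\alpha>0$, one identity with a power weight is enough, and no eigenvalue estimate on the hemisphere is required.

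Second, as in \cite{JLW10,Z20}, we compare a solution in $D_r$ with a solution $v$ in a slightly larger convex domain. A dilate of $v$ is supported in $\overline{D_r}$ and has nearly the same energy as $v$, so the comparison reduces to an orthogonal projection. This adapts the use of translations in domain perturbation problems by Savar\'e and Schimperna \cite{SS02}. It shows that $\Phi(w,\theta r)\le\frac12\Phi(w,r)$ for a fixed $\theta$, whenever $w$ has zero data on $\partial\Omega\cap B_r$.

Third, we remove the part of the boundary data that lies near $Q$, using the splitting in Shen \cite[Lemma 3.8]{S06a}. The $L^2$ theory then yields
\[
\Phi(u,\theta r)\le\tfrac12\Phi(u,r)+C\norm{g}_{L^\infty(\partial\Omega)},
\]
and an iteration in the manner of Campanato finishes the proof.

Apart from classical regularity theory, the only result we quote is Theorem \ref{thm.D2}. It is what gives (\ref{eq.D2}) a meaning, and it is valid in all Lipschitz domains, including those in which (\ref{est.MP}) fails.

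Section 2 collects the preliminaries, and the three steps occupy Sections 3, 4 and 5.

\section{Preliminaries}

\subsection{Weak solutions}
We write $H^s=W^{s,2}$. Norms with no domain indicated are taken over $\R^d$, and functions in $H_0^2(E)$ are extended by zero. Let $E$ be an open subset of a ball of radius $4$. For $v\in H_0^2(E)$, the identity $\norm{\nabla^2v}_{L^2}=\norm{\Delta v}_{L^2}$ and the Poincar\'e inequality give
\begin{equation}\label{est.coercive}
\norm{v}_{H^2}\le C(d)\norm{\Delta v}_{L^2}.
\end{equation}
Hence for each $h\in H^{-2}(\R^d)$ there is a unique $v\in H_0^2(E)$ such that
\begin{equation}\label{eq.weak}
\int\Delta v\,\Delta\varphi=\langle h,\varphi\rangle\qquad\text{for all }\varphi\in H_0^2(E).
\end{equation}
We call $v$ the solution of $\Delta^2v=h$ in $H_0^2(E)$. It satisfies
\begin{equation}\label{est.energy}
\norm{v}_{H^2}\le C(d)\norm{h}_{H^{-2}}\le C(d)\norm{h}_{H^{-1}}.
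\end{equation}

Two classical facts will be used (see \cite{ADN59} or \cite[Chapter 2]{GGS10}). If $E$ is a bounded $C^\infty$ domain and $h$ is smooth, then $v\in C^\infty(\overline E)$. If $F$ is biharmonic in $B_\rho(x)$, then
\begin{equation}\label{est.interior}
|F(x)|^2\le C(d)\fint_{B_\rho(x)}|F|^2.
\end{equation}

By a \emph{local solution} in $D_r=D_r(Q)$ we mean a function $w\in H^2(D_r)$ such that $\Delta^2w=0$ in $D_r$ and $\chi w\in H_0^2(D_r)$ for every $\chi\in C_0^\infty(B_r(Q))$. Its extension by zero, still called $w$, belongs to $H^2(B_r(Q))$.

\subsection{Caccioppoli inequality}
Fix $\eta\in C_0^\infty(B_{3/4})$ with $\eta=1$ on $B_{1/2}$. We need the Caccioppoli inequality in the following form.

\begin{lemma}\label{lem.cutoff}
Let $w$ be a local solution in $D=D_1(0)$. Then $\eta w$ is the solution of $\Delta^2(\eta w)=h$ in $H_0^2(D)$ for some $h\in H^{-1}(\R^d)$ that vanishes in $B_{1/2}$ and satisfies
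\[
\norm{h}_{H^{-1}}\le C(d)\norm{w}_{H^1(B_1)}.
\]
\end{lemma}

\begin{proof}
For $\chi\in C_0^\infty(B_1)$, set $h_\chi=\Delta^2(\chi w)-\chi\Delta^2w$. This distribution is a linear combination of terms $\partial^\beta\chi\,\partial^\gamma w$ with $|\beta|\ge1$ and $|\gamma|\le3$. Thus $h_\eta$ vanishes in $B_{1/2}$, and
\[
\norm{h_\chi}_{H^{-2}}\le C_\chi\norm{w}_{H^1(B_1)},\qquad \norm{h_\eta}_{H^{-1}}\le C\norm{w}_{H^2(B_{3/4})}.
\]
Because $\Delta^2w=0$ in $D$, the function $\chi w$ is the solution of $\Delta^2(\chi w)=h_\chi$ in $H_0^2(D)$. Taking $\chi=1$ on $B_{3/4}$, we get $\norm{w}_{H^2(B_{3/4})}\le C\norm{w}_{H^1(B_1)}$ from (\ref{est.energy}). So $h=h_\eta$ has the stated properties.
\end{proof}

\subsection{The $L^2$ Dirichlet problem}

\begin{theorem}[\cite{DKV86,V90}]\label{thm.D2}
Let $\Omega$ be a bounded Lipschitz domain. For each $(f,g)\in\WA^{1,2}(\partial\Omega)$, problem (\ref{eq.D2}) has a unique solution, and
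\[
\norm{(\nabla u)^*}_{L^2(\partial\Omega)}\le C(\Omega)\norm{g}_{L^2(\partial\Omega)}.
\]
If $(f,g)=(\phi,\nabla\phi)|_{\partial\Omega}$ with $\phi\in C_0^\infty(\R^d)$, then also $(\nabla^2u)^*\in L^2(\partial\Omega)$.
\end{theorem}

We record two standard consequences. A point $x\in\Omega$ lies in $\Gamma(P)$ for all $P$ in a surface ball of radius $\dist(x,\partial\Omega)$, and $|x-P|\le2\dist(x,\partial\Omega)$ for these $P$. Averaging over that surface ball gives
\[
|F(x)|^2\le C\int_{\partial\Omega}\frac{|(F)^*(P)|^2}{|x-P|^{d-1}}\,dS(P),
\]
and therefore $\int_{D_r}|F|^2\le Cr\int_{\partial\Omega}|(F)^*|^2$. In particular, the solution of (\ref{eq.D2}) satisfies
\begin{equation}\label{est.solid}
\Phi(u,r)^2\le\frac{C(\Omega)}{r^{d-1}}\int_{\partial\Omega}|g|^2\,dS\qquad\text{for all }Q\in\partial\Omega,\ r>0.
\end{equation}
If the data come from $\phi\in C_0^\infty(\R^d)$, the same inequality with $F=\nabla^2u$ shows that $u\in H^2(\Omega)$. The traces of $u$ and $\nabla u$ are their non-tangential limits, so
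\begin{equation}\label{eq.variational}
u-\phi\in H_0^2(\Omega).
\end{equation}
This qualitative fact is our only use of the last assertion of Theorem \ref{thm.D2}.

\section{Decay in convex domains}

In this section and the next, $C$ depends only on $d$ unless stated otherwise. We begin with the weighted Rellich identity.

\begin{lemma}\label{lem.Rellich}
Let $K$ be a bounded $C^\infty$ convex domain with outer unit normal $n$, and suppose that $0\in\partial K$. Let $v\in C^\infty(\overline K)$ satisfy $v=|\nabla v|=0$ on $\partial K$, and extend $v$ by zero. For $0<\alpha<1$, put
\[
m=d-2+2\alpha,\qquad z=x\cdot\nabla v-(1+\alpha)v,\qquad W(t,\omega)=e^{-(1+\alpha)t}v(e^t\omega),
\]
where $(t,\omega)\in\R\times\Sph$. Then
\begin{equation}\label{eq.Rellich}
-\int_K|x|^{-m}z\,\Delta^2v=\frac12\int_{\partial K}|x|^{-m}(\Delta v)^2\,x\cdot n\,dS+2mJ,
\end{equation}
where
\begin{equation}\label{eq.J}
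J=\iint_{\R\times\Sph}\Big(W_{tt}^2+|\nabla_\omega W_t|^2+\big(1-(d-2)\alpha-\alpha^2\big)W_t^2\Big)\,d\omega\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Since $v$ is smooth up to the boundary and $v(0)=|\nabla v(0)|=0$, we have
\begin{equation}\label{est.apriori}
|\nabla^kv(x)|+|\nabla^kz(x)|\le C_v|x|^{2-k}\qquad\text{in }K,\quad k=0,1,2.
\end{equation}
We integrate by parts in $K\setminus B_\e$ and let $\e\to0$. By (\ref{est.apriori}), the terms on $\partial B_\e$ are $O(\e^{d-m})$, and they disappear in the limit because $m<d$.

On $\partial K$ we have $\nabla^2v=(\Delta v)\,n\otimes n$, so that $z=0$ and $\partial_nz=(x\cdot n)\Delta v$ there. Green's formula gives
\begin{equation}\label{eq.Green}
\int_K|x|^{-m}z\,\Delta^2v=\int_K\Delta v\,\Delta(|x|^{-m}z)-\int_{\partial K}|x|^{-m}(\Delta v)^2\,x\cdot n\,dS.
\end{equation}
As $m+2-d=2\alpha$, the product rule reads
\[
\Delta(|x|^{-m}z)=|x|^{-m}\Delta z-2m|x|^{-m-2}(x\cdot\nabla z-\alpha z).
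\]
Moreover, $\Delta z=x\cdot\nabla\Delta v+(1-\alpha)\Delta v$ and $\diver(|x|^{-m}x)=2(1-\alpha)|x|^{-m}$, whence
\[
|x|^{-m}\Delta v\,\Delta z=\tfrac12\diver\big(|x|^{-m}(\Delta v)^2x\big).
\]
Inserting these two formulas in (\ref{eq.Green}), we obtain (\ref{eq.Rellich}) with
\[
J=\int_K|x|^{-m-2}\,\Delta v\,(x\cdot\nabla z-\alpha z).
\]

It remains to express this integral through $W$. At $x=e^t\omega$ we have $z=e^{(1+\alpha)t}W_t$ and
\begin{align*}
x\cdot\nabla z-\alpha z&=e^{(1+\alpha)t}(W_{tt}+W_t),\\
\Delta v&=e^{(\alpha-1)t}(W_{tt}+aW_t+bW+\Delta_\omega W),
\end{align*}
with $a=d+2\alpha$ and $b=(1+\alpha)(d-1+\alpha)$. Since $dx=e^{dt}\,d\omega\,dt$, the exponentials cancel, and
\[
J=\iint_{\R\times\Sph}(W_{tt}+aW_t+bW+\Delta_\omega W)(W_{tt}+W_t)\,d\omega\,dt.
\]
The function $W$ vanishes for large $t$. By (\ref{est.apriori}), its derivatives of order at most two are $O(e^{(1-\alpha)t})$. Thus $W\in H^2(\R\times\Sph)$, and by density we may integrate by parts as if $W$ were smooth with compact support. The products $W_tW_{tt}$, $WW_t$ and $W_t\Delta_\omega W$ have integral zero, while
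\[
\iint WW_{tt}=-\iint W_t^2,\qquad\iint W_{tt}\,\Delta_\omega W=\iint|\nabla_\omega W_t|^2.
\]
This proves (\ref{eq.J}), because $a-b=1-(d-2)\alpha-\alpha^2$.
\end{proof}

The smoothness of $K$ served only to justify this computation. It does not enter the constant in the next theorem.

\begin{theorem}\label{thm.convex}
Let $K$ be a $C^\infty$ convex domain with $P\in\partial K$ and $K\subset B_4(P)$. Suppose that $h\in H^{-1}(\R^d)$ vanishes in $B_{1/4}(P)$, and let $v$ be the solution of $\Delta^2v=h$ in $H_0^2(K)$. Then
\begin{equation}\label{est.convex}
\fint_{B_r(P)}|\nabla v|^2\le Cr^{1/d}\norm{h}_{H^{-1}}^2\qquad\text{for }0<r<1.
\end{equation}
\end{theorem}

\begin{proof}
Take $P=0$. By mollification and (\ref{est.energy}), it suffices to treat a smooth $h$ that vanishes in $B_{1/5}$. Then $v\in C^\infty(\overline K)$, and we apply Lemma \ref{lem.Rellich} with $\alpha=1/d$. For this choice,
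\[
1-(d-2)\alpha-\alpha^2=\frac{2d-1}{d^2}\ge\frac1d.
\]
Hence $U=(W,W_t,\nabla_\omega W)$ satisfies $\iint|U_t|^2\le d\cdot J$.

Let $\chi$ be a smooth function equal to $0$ in $B_{1/10}$ and to $1$ outside $B_{1/5}$. Convexity gives $x\cdot n\ge0$ on $\partial K$, so (\ref{eq.Rellich}) and (\ref{est.energy}) imply
\[
2mJ\le\big|\langle h,\chi|x|^{-m}z\rangle\big|\le C\norm{h}_{H^{-1}}\norm{v}_{H^2}\le C\norm{h}_{H^{-1}}^2.
\]
Now $U=0$ for $t\ge\log4$. By the Cauchy--Schwarz inequality in $t$,
\[
\int_{\Sph}|U(\log r,\omega)|^2\,d\omega\le\log\frac4r\iint|U_t|^2\le C\log\frac4r\,\norm{h}_{H^{-1}}^2 .
\]
Since $|\nabla v(r\omega)|\le Cr^{1/d}|U(\log r,\omega)|$, we conclude that for $0<r<1$,
\[
\int_{\Sph}|\nabla v(r\omega)|^2\,d\omega\le Cr^{2/d}\log\frac4r\,\norm{h}_{H^{-1}}^2\le Cr^{1/d}\norm{h}_{H^{-1}}^2.
\]
Integration in polar coordinates gives (\ref{est.convex}).
\end{proof}

\section{Decay in quasiconvex domains}

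We first place a piece of a quasiconvex domain between a smooth convex domain and a dilate of it.

\begin{lemma}\label{lem.geometry}
Let $D\subset B_1$ be a nonempty open set and let $0<\delta<1$. Suppose that some convex domain $V\supset D$ satisfies $d_H(\partial D,\partial V)\le\delta$. Then there is a $C^\infty$ convex domain $K$, with $D\subset K\subset B_2$, such that:
\begin{itemize}
\item[(a)] $\dist(p,\partial K)\le2\delta$ for every $p\in\partial D$;
\item[(b)] if $B_\kappa(x_0)\subset D$ and $\tau=3\delta/\kappa<1$, then $K_\tau:=(1-\tau)K+\tau x_0\subset D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V'=V\cap B_1$, and let $\mu$ be the mollification of $\dist(\cdot,V')$ at scale $\delta/4$. Then $\mu$ is smooth and convex, and $|\mu-\dist(\cdot,V')|\le\delta/4$. Since $\min\mu<\delta/2$, the number $\delta/2$ is a regular value of $\mu$. So $K=\{\mu<\delta/2\}$ is a $C^\infty$ convex domain, and
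\[
\overline D\subset K\subset\{x:\dist(x,V')<\delta\}\subset B_2.
\]
Given $p\in\partial D$, pick $q\in\partial V$ with $|p-q|\le\delta$. Let $\nu$ be the outer unit normal of a supporting hyperplane of $V$ at $q$. The point $q+\delta\nu$ is at distance $\delta$ from $V$, so it lies outside $K$. This proves (a).

For (b), convexity gives $K_\tau+B_{3\delta}=(1-\tau)K+\tau B_\kappa(x_0)\subset K$. By (a), $K_\tau$ therefore does not meet $\partial D$. It is connected and contains the point $x_0$ of $D$, so it lies in $D$.
\end{proof}

\begin{theorem}\label{thm.decay}
Let $d\ge4$. There are $\theta\in(0,1/4)$ and $c_0>0$, depending only on $d$, with the following property. Let $\Omega$ be a $(\delta,\sigma,R)$-quasiconvex Lipschitz domain with $\delta\le c_0/L$. If $Q\in\partial\Omega$, $0<r<\min\{R,r_0\}$ and $w$ is a local solution in $D_r(Q)$, then
\begin{equation}\label{est.decay}
\Phi(w,\theta r)\le\tfrac12\Phi(w,r).
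\end{equation}
\end{theorem}

\begin{proof}
We may assume that $Q=0$, $r=1$, $\Phi(w,1)=1$ and $\delta>0$. In the coordinates (\ref{eq.graph}), the set $D=D_1(0)$ contains $B_1\cap\{x_d>M|x'|\}$. Hence it contains $B_\kappa(x_0)$, where $x_0=\frac12e_d$ and $\kappa=1/(2L)$. Suppose that $\delta\le\kappa/6$, so that $\tau=3\delta/\kappa\le1/2$. Let $K$ be given by Lemma \ref{lem.geometry}. As $0\in\partial D$, there is $P\in\partial K$ with $|P|\le2\delta\le1/6$.

The domain $K$ lies on one side of a hyperplane through $P$, so $w$ vanishes on a fixed fraction of $B_1$. The Poincar\'e inequality gives $\norm{w}_{H^1(B_1)}\le C$. By Lemma \ref{lem.cutoff}, $\eta w$ is the solution of $\Delta^2(\eta w)=h$ in $H_0^2(D)$, where
\begin{equation}\label{est.h}
\norm{h}_{H^{-1}}\le C\qquad\text{and}\qquad h=0\ \text{ in }B_{1/2}\supset B_{1/4}(P).
\end{equation}
Let $v$ be the solution of $\Delta^2v=h$ in $H_0^2(K)$, with the same $h$. We claim that
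\begin{equation}\label{est.compare}
\norm{\Delta(v-\eta w)}_{L^2}^2\le C\tau.
\end{equation}

To prove this, let $v_s(x)=v(x_0+s(x-x_0))$ for $1\le s\le2$, and let $\tilde v=v_s$ with $s=(1-\tau)^{-1}$. Then $\tilde v\in H_0^2(K_\tau)\subset H_0^2(D)$. Since $d\ge4$,
\[
\norm{\Delta\tilde v}_{L^2}^2=(1-\tau)^{d-4}\norm{\Delta v}_{L^2}^2\le\norm{\Delta v}_{L^2}^2.
\]
The derivative $\partial_sv_s(x)=(x-x_0)\cdot(\nabla v)(x_0+s(x-x_0))$ has $H^1$ norm at most $C\norm{v}_{H^2}$, and $\norm{v}_{H^2}\le C$ by (\ref{est.energy}) and (\ref{est.h}). Integrating in $s$, we get $\norm{v-\tilde v}_{H^1}\le C\tau$.

Both $v$ and $\eta w$ satisfy (\ref{eq.weak}) for all $\varphi\in H_0^2(D)$. Thus $\eta w$ is the orthogonal projection of $v$ onto $H_0^2(D)$ for the inner product $\int\Delta\varphi_1\Delta\varphi_2$. In particular it is at least as close to $v$ as $\tilde v$ is, and so
\begin{align*}
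\norm{\Delta(v-\eta w)}_{L^2}^2&\le\norm{\Delta(v-\tilde v)}_{L^2}^2\\
&=2\int\Delta v\,\Delta(v-\tilde v)+\norm{\Delta\tilde v}_{L^2}^2-\norm{\Delta v}_{L^2}^2\\
&\le2\langle h,v-\tilde v\rangle\le C\tau.
\end{align*}
This is (\ref{est.compare}).

Now let $2\delta\le\theta<1/4$. Then $B_\theta\subset B_{2\theta}(P)$, and $w=\eta w$ in $B_\theta$. Using Theorem \ref{thm.convex} for $v$, and (\ref{est.coercive}) and (\ref{est.compare}) for $v-\eta w$, we find
\begin{align*}
\Phi(w,\theta)&\le\theta^{-d/2}\Big(\norm{\nabla v}_{L^2(B_{2\theta}(P))}+\norm{\nabla(v-\eta w)}_{L^2}\Big)\\
&\le C\theta^{1/(2d)}+C\theta^{-d/2}(\delta/\kappa)^{1/2}.
\end{align*}
Fix $\theta=\theta(d)$ so that the first term is at most $1/4$. If $\delta/\kappa=2L\delta\le2c_0$ with $c_0=c_0(d)$ small, then the second term is also at most $1/4$, and the earlier requirements $\delta\le\kappa/6$ and $2\delta\le\theta$ are met.
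\end{proof}

\begin{remark}\label{rmk.dim}
In Theorem \ref{thm.decay}, and hence in Theorem \ref{thm.MP}, the bound on $\delta$ may be chosen independent of $M$. Keep $\theta$ and $c_0$ as above, let $\kappa\in(0,1/2]$ be a free parameter, and suppose that $\delta\le2c_0\kappa$. If $D$ contains a ball of radius $\kappa$, the proof applies unchanged.

Otherwise each $x\in D$ is within $\kappa$ of $\partial D$, and so within $2\kappa$ of $\partial K$ by Lemma \ref{lem.geometry}(a). By convexity, a fixed fraction of $B_{4\kappa}(x)$ lies outside $K$. Cover $D$ by such balls with bounded overlap, and apply the Poincar\'e inequality to $\nabla(\eta w)$ on each of them. The bound (\ref{est.h}) did not use the interior ball, so we obtain
\[
\norm{\nabla(\eta w)}_{L^2}\le C\kappa\norm{\eta w}_{H^2}\le C\kappa.
\]
Therefore $\Phi(w,\theta)\le C\theta^{-d/2}\kappa\le1/2$, once $\kappa=\kappa(d)$ is small.
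\end{remark}

\section{Maximum principle}

Let $\theta$ and $c_0$ be given by Theorem \ref{thm.decay}, and set $\delta_0=c_0/L$. In this section $\Omega$ is a $(\delta,\sigma,R)$-quasiconvex Lipschitz domain with $\delta<\delta_0$, and $C$ may depend on $d$, $R$ and $\Omega$. Put $r_1=\min\{R,r_0\}/(4L)$.

\begin{lemma}\label{lem.step}
Let $u$ be the solution of (\ref{eq.D2}) with $(f,g)\in\WA^{1,2}(\partial\Omega)$. For $Q\in\partial\Omega$ and $0<r\le r_1$,
\begin{equation}\label{est.step}
\Phi(u,\theta r)\le\frac12\Phi(u,r)+C\bigg(\frac1{r^{d-1}}\int_{\partial\Omega\cap B_{2Lr}(Q)}|g|^2\,dS\bigg)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{est.solid}) and linearity, both sides of (\ref{est.step}) depend continuously on $(f,g)$. We may therefore assume that $(f,g)=(\phi,\nabla\phi)|_{\partial\Omega}$ with $\phi\in C_0^\infty(\R^d)$.

In the coordinates (\ref{eq.graph}), the set $I=\{(x',\psi(x')):|x'|<2r\}$ satisfies $\partial\Omega\cap B_{2r}\subset I\subset\partial\Omega\cap B_{2Lr}$. The Poincar\'e inequality in the ball $\{|x'|<2r\}$ provides a constant $\lambda$ with
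\[
\int_I|\phi-\lambda|^2\,dS\le Cr^2\int_I|g|^2\,dS.
\]
Choose $\zeta\in C_0^\infty(B_{2r})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_r$ and $|\nabla\zeta|\le C/r$. Let $\phi_1=\zeta(\phi-\lambda)$, and let $u_1$ solve (\ref{eq.D2}) with data $(\phi_1,\nabla\phi_1)|_{\partial\Omega}$. By (\ref{est.solid}),
\begin{equation}\label{est.u1}
\Phi(u_1,r)^2\le\frac C{r^{d-1}}\int_{\partial\Omega}|\nabla\phi_1|^2\,dS\le\frac C{r^{d-1}}\int_I|g|^2\,dS.
\end{equation}

The biharmonic function $w=u-u_1-\lambda$ agrees in $D_r$ with $(u-\phi)-(u_1-\phi_1)$, which belongs to $H_0^2(\Omega)$ by (\ref{eq.variational}). So $w$ is a local solution in $D_r$, and Theorem \ref{thm.decay} gives
\begin{align*}
\Phi(u,\theta r)&\le\Phi(w,\theta r)+\Phi(u_1,\theta r)\\
&\le\tfrac12\Phi(w,r)+\theta^{-d/2}\Phi(u_1,r)\\
&\le\tfrac12\Phi(u,r)+\big(\tfrac12+\theta^{-d/2}\big)\Phi(u_1,r).
\end{align*}
Together with (\ref{est.u1}), this proves (\ref{est.step}).
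\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.MP}]
Let $A=\norm{g}_{L^\infty(\partial\Omega)}$ and $Q\in\partial\Omega$. For $r\ge r_1$, estimate (\ref{est.solid}) gives $\Phi(u,r)\le CA$. For $r\le r_1$, Lemma \ref{lem.step} gives
\[
\Phi(u,\theta r)\le\tfrac12\Phi(u,r)+CA.
\]
By induction, $\Phi(u,\theta^kr_1)\le\Phi(u,r_1)+2CA$ for every $k\ge0$. If $\theta^{k+1}r_1<r\le\theta^kr_1$, then $\Phi(u,r)\le\theta^{-d/2}\Phi(u,\theta^kr_1)$. Consequently $\Phi(u,r)\le CA$ for all $r>0$, with $C$ independent of $Q$.

Finally, given $x\in\Omega$, choose $Q\in\partial\Omega$ with $|x-Q|=\rho:=\dist(x,\partial\Omega)$. Then $B_\rho(x)\subset D_{2\rho}(Q)$, and (\ref{est.interior}) applied to $\nabla u$ yields
\[
|\nabla u(x)|\le C\bigg(\fint_{B_\rho(x)}|\nabla u|^2\bigg)^{1/2}\le C\,\Phi(u,2\rho)\le CA.\qedhere
\]
\end{proof}

\end{document}
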